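\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\B}{{\bf B}}
\newcommand{\Sc}{{\bf S}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GQ}{\mathbb{G}_{m,\Q}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Dr}{\mathbb{H}}
\newcommand{\so}{\mathscr{O}}
\newcommand{\Ob}{\overline{\mathscr{O}}{}^{\times}}
\newcommand{\FC}{\mathscr{F}}
\newcommand{\LC}{\mathscr{L}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Exp}{\mathrm{Exp}}
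\newcommand{\pet}{\textup{pro\'et}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[A short computation of $\Gm$-cohomology]{A short computation of the $\Gm$-cohomology of $p$-adic Stein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gilles and Junger on the \'etale $\Gm$-cohomology of smooth $p$-adic Stein spaces, and of its explicit form for the affine space, the torus and the Drinfeld symmetric space. The main point is to exhaust the last space by complements of tubes of pairwise different radii. One Mayer--Vietoris sequence then fills in the thinnest tube, and the resulting induction replaces the study of coefficient systems on the Bruhat--Tits building.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the groups $\h^i(X,\Gm)$, $i\geq 2$, of \'etale cohomology of a smooth Stein space $X$ over a complete algebraically closed $p$-adic field $C$. For a regular noetherian scheme such groups are torsion, by a theorem of Grothendieck. For Stein spaces they need not be: Ertl, Gilles and Nizio{\l} \cite{EGN} found that for the affine space they are spaces of differential forms. Gilles and Junger \cite{GJ} then defined a three-step filtration $\FC^{(i)}(X)$ of $\h^i(X,\Gm)$ for every $X$, and computed its graded pieces under three hypotheses. Their general result is Theorem~\ref{main} below. Its explicit form is the following.

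\begin{theorem}[Gilles--Junger]\label{examples}
Let $d\geq 1$ and $i\geq 2$. There are Galois-equivariant isomorphisms
\[ \h^i(\Af^d,\Gm)\simeq(\Omega^{i-1}(\Af^d)/\Ker\dd)(1-i) \]
and, for $X$ the torus $\Gm^d$ or the Drinfeld symmetric space $\Dr^d$,
\begin{align*}
\gr^0\FC^{(i)}(X)&\simeq(\Omega^{i-1}(X)/\Ker\dd)(1-i),\\
\gr^1\FC^{(i)}(\Gm^d)&\simeq(\wedge^i\Q_p^d/\wedge^i\Z_p^d)(1-i),\\
\gr^2\FC^{(i)}(\Gm^d)&\simeq\textstyle\bigoplus_{\ell\neq p}(\wedge^i\Q_\ell^d/\wedge^i\Z_\ell^d)(1-i),\\
\gr^1\FC^{(i)}(\Dr^d)&\simeq(\Sp_i(\Q_p)^*/\Sp_i(\Z_p)^*)(1-i),\\
\gr^2\FC^{(i)}(\Dr^d)&\simeq\textstyle\wh{\bigoplus}_{\ell\neq p}\big((\Sp_i(\Z_\ell)^*\otimes\Q_\ell)/\Sp_i(\Z_\ell)^*\big)(1-i).
\end{align*}
Here $\Sp_i$ is the generalized Steinberg representation (zero for $i>d$). The filtration and the topology used for the completion are recalled in \S\ref{filtration}.
\end{theorem}

Most of the work in \cite{GJ} goes into two properties of the standard affinoids covering $\Dr^d$. The first is that their higher $\Gm$-cohomology is torsion. The second is that their cohomology modulo $\ell^m$ comes from finite free $\Z[1/p]$-modules. Its proof uses the convexity of balls in the building, Orlik--Solomon algebras with their broken circuit bases, and an acyclicity theorem for coefficient systems attached to smooth representations.

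We make two changes. First, in place of freeness we show that the prime-to-$p$ cohomology of the affinoids is generated by Kummer classes of linear forms. These forms are units on the whole space, so all restriction maps are surjective, which is what the passage to the limit requires. Second, we use another covering, in which the tubes removed around the hyperplanes have pairwise different radii. The boundary of the thinnest tube is then the product of a circle with a space of the same kind, defined by fewer tubes. A single induction (Proposition~\ref{tubes}) gives both the torsion property and the generation by Kummer classes.

The $p$-part also becomes shorter. We read it off from the sequence $0\to\Z_p\to\Q_p\to\Q_p/\Z_p\to0$, without computing the image and kernel of the Hodge--Tate logarithm. The comparison of boundary maps that \cite{GJ} takes from \cite[\S3]{EGN} is replaced by a functoriality argument (Lemma~\ref{boundary}).

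No result of \cite{GJ} or \cite{EGN} is used. As in \cite{GJ}, we rely on the comparison theorem for the $p$-adic pro-\'etale cohomology of Stein spaces, and on the known $\Z_\ell$-adic and Hyodo--Kato cohomology of the three spaces. We also use the classical results of van der Put and Berkovich on products of discs and circles, and L\"utkebohmert's embedding theorem. The freeness statement of \cite{GJ} for the standard covering is not needed, and we do not reprove it.

Several ideas come from earlier work. The induction is an analytic version of deletion and restriction for hyperplane arrangements, and its conclusion is modelled on Brieskorn's theorem \cite{Bri,OS}. Complements of tubes were used by Schneider and Stuhler \cite{SS}. Junger \cite{Jun} combined their fibrations with van der Put's theorems and Mayer--Vietoris sequences to prove the vanishing of analytic $\Gm$-cohomology when the radii are equal. The use of the logarithm sequence and its universal cover follows Heuer \cite{Heu} and \cite{EGN}; see also \cite[\S5.2]{BSSW}. The scaling argument in Lemma~\ref{boundary} is the one familiar from the theory of natural operators on forms \cite{Pal}.

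Section~\ref{sec2} recalls the filtration and states the general theorem. Sections~\ref{sec3} and~\ref{sec4} prove its $p$-part and its prime-to-$p$ part. Section~\ref{sec5} contains the induction and the proof of Theorem~\ref{examples}.

\subsubsection*{Notation and conventions}
The field $K$ is a complete discretely valued extension of $\Q_p$ with perfect residue field and uniformizer $\varpi$, and $C=\wh{\overline K}$. Whenever $\Dr^d$ occurs, $K$ is finite over $\Q_p$. Spaces are smooth and finite-dimensional over $C$. Throughout, $X$ is a Stein space with a Stein covering $(X_n)_n$ by affinoids.

Cohomology is \'etale unless marked otherwise, except that the coefficients $\Z_\ell$ and $\Q_p$ are always taken on the pro-\'etale site. An \'etale sheaf has the same cohomology as its pullback to that site \cite[Corollary~3.17]{Sch1}. We write $A_\Q=A\otimes\Q$ and $\mu'=\bigoplus_{\ell\neq p}\mu_{\ell^\infty}$, and $\kappa(u)$ for the Kummer class of a unit $u$. The isomorphisms we construct are canonical, hence Galois-equivariant when $X$ is defined over $K$.

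\section{The filtration of $\h^i(X,\Gm)$}\label{sec2}

\subsection{Principal units}\label{filtration}
Coherent sheaves are acyclic on affinoids and on Stein spaces, and the cohomology of an affinoid commutes with filtered colimits. For every sheaf $A$ there is an exact sequence
\begin{equation}\label{milnor}
0\to\R^1\varprojlim_n\h^{j-1}(X_n,A)\to\h^j(X,A)\to\varprojlim_n\h^j(X_n,A)\to0.
\end{equation}

Let $U=1+\mathfrak m_C\so^+$ and $\Ob=\Gm/U$ on the \'etale site. On the pro-\'etale site, let $\wh\so$ be the completed structure sheaf and $\wh U=1+\mathfrak m_C\wh\so^+$. The logarithm gives exact sequences \cite[Lemma~2.18]{Heu}
\begin{equation}\label{log}
0\to\mu_{p^\infty}\to U\to\so\to0,\qquad 0\to\mu_{p^\infty}\to\wh U\to\wh\so\to0.
\end{equation}
The first one shows that
\begin{equation}\label{Umu}
\h^j(X,U)=\h^j(X,\mu_{p^\infty})\quad\text{for }j\geq2.
\end{equation}
It also shows that $U_\Q=\so$, so that $\GQ$ is an extension of $\Ob_\Q$ by $\so$. For an affinoid $Y$ and $j\geq1$ we get
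\begin{equation}\label{rational}
\h^j(Y,\Gm)_\Q=\h^j(Y,\GQ)=\h^j(Y,\Ob_\Q)=\h^j(Y,\Ob)_\Q.
\end{equation}

For $i\geq2$, let $\alpha_i\colon\h^i(X,U)\to\h^i(X,\Gm)$ be the natural map. The filtration $\FC^{(i)}=\FC^{(i)}(X)$ is
\[
\FC_2^{(i)}=\h^i(X,\Gm),\qquad \FC_1^{(i)}=\im\alpha_i,\qquad
\FC_0^{(i)}=\alpha_i\Big(\Ker\big(\h^i(X,U)\to\h^i_{\pet}(X,\wh U)\big)\Big),
\]
with $\FC^{(i)}_{-1}=0$. The kernel appearing here is the subgroup that \cite{GJ} writes as the cokernel of the Hodge--Tate logarithm $\mathrm{HTlog}_{U,i-1}$.

We give $\h^i(X,\Ob)$ the topology in which the kernels of the restrictions to the $X_n$ form a basis of neighbourhoods of $0$. Every affinoid over $X$ maps into some $X_n$, so this topology does not depend on the covering. The symbol $\wh\bigoplus$ denotes the completion of a direct sum contained in $\h^i(X,\Ob)$ for the induced topology.

\subsection{The general theorem}
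Let
$\HK^j(X)=(\h^j_{\HK}(X)\wh\otimes\wh\B^+_{\rm st})^{N=0,\varphi=p^j}$
be the twisted Hyodo--Kato cohomology of \cite{CDN20,CN}. For an integer $a\geq1$, consider the following conditions.
\begin{itemize}
\item[$({\bf H}_1)$] The group $\h^j(X_n,\Ob)$ is torsion for all $n$ and all $j\geq a$.
\item[$({\bf H}_2)$] For each $j\geq a$ there is a projective system $(N_n^{(j)})_n$ of finite free $\Z[1/p]$-modules such that the systems $(N_n^{(j)}/\ell^m)_n$ and $(\h^j(X_n,\mu_{\ell^m}))_n$ are isomorphic for all primes $\ell\neq p$ and all $m\geq1$.
\item[$({\bf H}_3)$] The map $\h^j(X,\Z_p(j))\to\HK^j(X)$ is injective for all $j\geq2$.
\end{itemize}

\begin{theorem}[Gilles--Junger]\label{main}
Assume $({\bf H}_1)$, and let $i>a$.
\begin{enumerate}
\item We have $\FC_1^{(i)}=\h^i(X,U)$ and $\gr^2\FC^{(i)}=\h^i(X,\Ob)$.
\item If $({\bf H}_2)$ holds, then $\gr^2\FC^{(i)}\simeq\wh\bigoplus_{\ell\neq p}\h^i(X,\mu_{\ell^\infty})$.
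\item If $({\bf H}_3)$ holds, then
\[ \gr^0\FC^{(i)}\simeq(\Omega^{i-1}(X)/\Ker\dd)(1-i),\qquad
\gr^1\FC^{(i)}\simeq\HK^i(X)(1-i)/\h^i(X,\Z_p(1)). \]
\end{enumerate}
\end{theorem}

\begin{remark}
The case $a=2$ is the statement of \cite{GJ} under the hypotheses called $({\bf H}'_1)$ and $({\bf H}'_2)$ there. The case $a=1$ is their statement for $i\geq2$. In that case they also assume that $\R^1\varprojlim_n\Ob(X_n)=0$ and that $\mathrm{Pic}(X_n)$ is $\ell$-divisible for $\ell\neq p$. We use neither assumption.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{injective}, the maps $\alpha_i$ and $\alpha_{i+1}$ are injective, so (1) follows from the long exact sequence of $0\to U\to\Gm\to\Ob\to0$. Given (1), point (2) is Proposition~\ref{limit} with Lemma~\ref{ML}, and point (3) is Proposition~\ref{ppart}.
\end{proof}

\section{The $p$-part}\label{sec3}

\subsection{The comparison theorem}
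The input from $p$-adic Hodge theory is the following.

\begin{theorem}[{\cite[Theorem~1.8]{CDN20}, \cite[Theorem~6.14]{CN}, \cite[Theorem~7.7]{Bos}}]\label{comparison}
For $j\geq1$ there is an exact sequence, functorial in the smooth Stein space $X$,
\[ 0\to(\Omega^{j-1}(X)/\Ker\dd)(1-j)\xrightarrow{\Exp}\h^j(X,\Q_p(1))\to\HK^j(X)(1-j)\to0. \]
\end{theorem}

Here $\h^j_{\HK}(X)$ is the limit of the finite-dimensional Hyodo--Kato cohomology groups of the overconvergent affinoids $X_n^\dagger$, and the tensor product is completed accordingly:
\begin{equation}\label{HKlim}
\HK^j(X)=\varprojlim_n\big(\h^j_{\HK}(X_n^\dagger)\otimes\wh\B^+_{\rm st}\big)^{N=0,\varphi=p^j}.
\end{equation}
For $j\geq1$ this group vanishes on affine spaces, since their de Rham cohomology does. We shall also use that $X$ admits a closed immersion into an affine space \cite[Theorem~4.25]{Lut}.

Let $A$ be either $\wh U$ or the pullback of $\Gm$ to the pro-\'etale site. A section of $A$ acquires compatible $p$-power roots on a pro-\'etale cover. Thus the uniquely $p$-divisible sheaf $\widetilde A=\varprojlim_{x\mapsto x^p}A$ is an extension of $A$ by $\Z_p(1)$. Inverting $p$ gives
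\begin{equation}\label{cover}
0\to\Q_p(1)\to\widetilde A\to A[1/p]\to0.
\end{equation}
Dividing the first two terms by $\Z_p(1)$ gives $0\to\mu_{p^\infty}\to A\to A[1/p]\to0$. The connecting maps of this last sequence therefore factor as
\begin{equation}\label{factor}
\h^j_{\pet}(X,A[1/p])\xrightarrow{\partial_A}\h^{j+1}(X,\Q_p(1))\to\h^{j+1}(X,\mu_{p^\infty}).
\end{equation}

\begin{proposition}\label{injective}
Let $j\geq1$. If $\h^j(X_n,\Ob)$ is torsion for all $n$, then $\alpha_{j+1}$ is injective.
\end{proposition}

\begin{proof}
By \eqref{Umu}, the kernel of $\alpha_{j+1}$ is the image of \eqref{factor} for $A=\Gm$. It is enough to show that any class $c\in\h^{j+1}(X,\Q_p(1))$ in the image of $\partial_{\Gm}$ is zero. The groups $\h^j(X_n,\Gm[1/p])$ are torsion by \eqref{rational}, so $c$ vanishes on every $X_n$.

Embed $X$ in an affine space and intersect it with open balls of radius tending to infinity. This gives Stein spaces $Y_k$, interleaved with the $X_n$, on which $c$ vanishes. The image of $c$ in each $\HK^{j+1}(Y_k)$ is zero, hence so is its image in $\HK^{j+1}(X)$, by \eqref{HKlim}. So $c=\Exp(\omega)$ for some form $\omega$. Theorem~\ref{comparison} for $Y_k$ shows that $\dd\omega=0$ on each $Y_k$. Hence $c=0$.
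\end{proof}

\subsection{Cohomology of principal units}
By \eqref{log} we have $\wh U[1/p]=\wh\so$; write $\partial=\partial_{\wh U}$. For the next lemma, choose a basis of $\Z_p(1)$ and drop the twists. Scholze's Hodge--Tate isomorphism \cite[Proposition~3.23, Lemma~3.24]{Sch2} and the acyclicity of coherent sheaves give a functorial identification of graded $\so(X)$-algebras $\h^*_{\pet}(X,\wh\so)=\Omega^*(X)$. The inclusion $\Q_p\subset\wh\so$ thus induces a ring homomorphism
\[ \rho\colon\h^*(X,\Q_p)\to\Omega^*(X),\qquad\text{with }\rho(\kappa(u))=\dd u/u. \]
The same holds on affinoids.

\begin{lemma}\label{boundary}
For $j\geq1$, the map $\partial\colon\Omega^{j-1}(X)\to\h^j(X,\Q_p)$ satisfies $\rho\partial=\pm\dd$ and has the same image as $\Exp$.
\end{lemma}

\begin{proof}
Let $\eta=x_1\,\dd x_2\wedge\dots\wedge\dd x_j$ on $\Af^j$. Every $(j-1)$-form on $X$ extends to an ambient affine space, so it is a finite sum of pullbacks of $\eta$ along maps $X\to\Af^j$. All the maps in the statement are additive and functorial. It therefore suffices to show that $\rho\partial\eta=\pm\dd\eta$ and that $\partial\eta=\Exp(c\eta)$ for some $c\in C^\times$.

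On an affinoid, any function $f$ satisfies $p^kf=\log u$ for some $k$ and some principal unit $u$. Then $p^k\partial f=\kappa(u)$, so $\rho\partial f=\dd f$. In particular $\eta=x_1\,\rho(\partial x_2\cup\dots\cup\partial x_j)$. For $A=\wh U$, \eqref{cover} is a sequence of $\Q_p$-modules, so $\partial$ commutes up to sign with cup product by $\h^*(-,\Q_p)$. Hence $\partial\eta=\pm\partial x_1\cup\dots\cup\partial x_j$, and $\rho\partial\eta=\pm\dd\eta$.

Since $\HK^j(\Af^j)=0$, we have $\partial\eta=\Exp(\omega)$, where $\dd\omega=c\,\dd\eta$ for a uniquely determined entire function $c$. Each substitution $x_k\mapsto2x_k$ doubles $\eta$. It therefore doubles $\dd\eta$ and $\dd\omega$, and fixes $c$. So $c$ is constant and $\partial\eta=\Exp(c\eta)$. Finally $c\neq0$, because $\rho\partial\eta\neq0$.
\end{proof}

\begin{proposition}\label{ppart}
Assume $({\bf H}_3)$, and let $i\geq2$. There is an exact sequence
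\[ 0\to(\Omega^{i-1}(X)/\Ker\dd)(1-i)\to\h^i(X,U)\to\HK^i(X)(1-i)/\h^i(X,\Z_p(1))\to0 \]
whose first term is the kernel of $\h^i(X,U)\to\h^i_{\pet}(X,\wh U)$.
\end{proposition}

\begin{proof}
By $({\bf H}_3)$, the map $\h^j(X,\Z_p(1))\to\h^j(X,\Q_p(1))$ is injective for $j=i,i+1$, and its image meets $\im\Exp$ only in $0$. Hence
\[ \h^i(X,U)=\h^i(X,\mu_{p^\infty})=\h^i(X,\Q_p(1))/\h^i(X,\Z_p(1)), \]
and the sequence is that of Theorem~\ref{comparison} divided by $\h^i(X,\Z_p(1))$. By \eqref{log} and \eqref{factor}, the kernel of $\h^i(X,\mu_{p^\infty})\to\h^i_{\pet}(X,\wh U)$ is the image of $\im\partial$, and $\im\partial=\im\Exp$ by Lemma~\ref{boundary}.
\end{proof}

\section{The prime-to-$p$ part}\label{sec4}

\begin{proposition}\label{limit}
Let $i\geq2$. Assume that $\h^{i-1}(X_n,\Ob)$ and $\h^i(X_n,\Ob)$ are torsion for all $n$, and that the system $(\h^{i-1}(X_n,\mu'))_n$ is Mittag-Leffler. Then
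\[ \h^i(X,\Ob)=\varprojlim_n\h^i(X_n,\mu')=\wh{\bigoplus_{\ell\neq p}}\ \h^i(X,\mu_{\ell^\infty}). \]
\end{proposition}

\begin{proof}
The sheaves $\Gm$ and $U$ are divisible, with torsion $\mu_{p^\infty}\oplus\mu'$ and $\mu_{p^\infty}$. So $0\to\mu'\to\Ob\to\Ob_\Q\to0$ is exact, and $\h^j(X_n,\mu')\to\h^j(X_n,\Ob)$ is surjective for $j=i-1$ and bijective for $j=i$. Quotients of Mittag-Leffler systems are Mittag-Leffler. Hence \eqref{milnor} gives
\[ \h^i(X,\Ob)=\varprojlim_n\bigoplus_{\ell\neq p}\h^i(X_n,\mu_{\ell^\infty}),\qquad
\h^i(X,\mu_{\ell^\infty})=\varprojlim_n\h^i(X_n,\mu_{\ell^\infty}). \]
The first group is complete and contains the direct sum of the others. This sum is dense, because on a given $X_n$ a class agrees with the sum of finitely many of its $\ell$-components.
\end{proof}

The next lemma is needed only for Theorem~\ref{main}. In the examples the transition maps will be surjective.

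\begin{lemma}\label{ML}
Under $({\bf H}_2)$, the system $(\h^j(X_n,\mu'))_n$ is Mittag-Leffler for all $j\geq a$.
\end{lemma}

\begin{proof}
For $\ell\neq p$ and $j\geq a$, consider the exact sequence
\[ \h^j(X_n,\mu_{\ell^m})\to\h^j(X_n,\mu_{\ell^{m+k}})\to\h^j(X_n,\mu_{\ell^k}). \]
By $({\bf H}_2)$, the order of the middle group is the product of the other two orders. So if the second map is surjective, the first is injective, and this makes the second map surjective in degree $j-1$. Descending from the cohomological dimension of $X_n$, we find that the sequence is short exact for all $j\geq a$. Letting $k\to\infty$, the group $D_n=\h^j(X_n,\mu_{\ell^\infty})$ is divisible and $D_n[\ell^m]=\h^j(X_n,\mu_{\ell^m})$. In particular $D_n$ is a finite sum of copies of $\Q_\ell/\Z_\ell$.

For $n'\geq n$, the image of $D_{n'}$ in $D_n$ is isomorphic to $(\Q_\ell/\Z_\ell)^s$ for some $s$, and the image of $D_{n'}[\ell^m]$ has order $\ell^{ms+O(1)}$ as $m\to\infty$. By $({\bf H}_2)$, $s$ is therefore the rank of $N^{(j)}_{n'}\to N^{(j)}_n$. This rank is independent of $\ell$, and constant for large $n'$. From that point on, the images are constant for all $\ell$ at once.
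\end{proof}

\section{On complements of tubes}\label{sec5}

Let $\B=\{|z|\leq1\}$ be the closed unit disc and $\Sc=\{|t|=1\}$ the unit circle. In \S\S\ref{base}--\ref{induction}, $m$ is an integer prime to $p$, and we identify $\mu_m$ with $\Z/m$.

\subsection{Products of discs and circles}\label{base}

\begin{lemma}\label{polydisc}
Let $P=\B^d\times\Sc^r$, with coordinates $t_1,\dots,t_r$ on $\Sc^r$. Then $\h^j(P,\GQ)=0$ for $j\geq1$, and $\h^*(P,\Z/m)$ is the exterior algebra on $\kappa(t_1),\dots,\kappa(t_r)$.
\end{lemma}

\begin{proof}
Van der Put proved that $\Gm$ has no higher analytic cohomology on a product of closed discs and closed annuli \cite[Theorem~3.25]{Put}. By quasi-compactness the same holds for $\GQ$. For the first assertion it remains to see that $\R^q\lambda_*\GQ=0$ for $q\geq1$, where $\lambda$ is the projection from the \'etale site to the analytic site.

Since $\R^q\lambda_*\so=0$ for $q\geq1$, we may replace $\GQ$ by $\Ob_\Q$. This sheaf is overconvergent: its stalk at a geometric point $\mathrm{Spa}(L,L^+)$ is $(L^\times/(1+L^{\circ\circ}))_\Q$, which does not depend on $L^+$. The higher direct images under $\lambda$ of an overconvergent sheaf are overconvergent, and their stalks at points of rank one are Galois cohomology groups \cite[\S\S3.3--3.4]{JP}. For a sheaf of $\Q$-vector spaces they therefore vanish.

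For the second assertion, $P$ has a smooth formal model with special fibre $\Af^d\times\Gm^r$. The nearby cycles of $\Z/m$ on a smooth formal scheme are $\Z/m$ \cite[Corollary~5.4]{Ber94}, so $P$ has the cohomology ring of this special fibre.
\end{proof}

\subsection{Filling in the thinnest tube}\label{induction}

\begin{proposition}\label{tubes}
Let $f_1,\dots,f_s\in K[z_1,\dots,z_d]$ have degree at most one, and let $\varepsilon_1,\dots,\varepsilon_s\in|C^\times|$ be pairwise distinct modulo $|K^\times|$. Set
\[ Y=\{z\in\B^d:\ |f_k(z)|\geq\varepsilon_k\text{ for }1\leq k\leq s\}\times\Sc^r. \]
\begin{enumerate}
\item We have $\h^j(Y,\GQ)=0$ for $j\geq1$.
\item The ring $\h^*(Y,\Z/m)$ is generated by $\kappa(f_1),\dots,\kappa(f_s),\kappa(t_1),\dots,\kappa(t_r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $s$, for all $d$ and $r$ together. The case $s=0$ is Lemma~\ref{polydisc}. Let $s\geq1$. We may assume that $Y$ is not empty. If some $|f_k|$ is constant on $\B^d$, the $k$-th condition can be dropped and we are done.

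Otherwise, rescale each pair $(f_k,\varepsilon_k)$ by an element of $K^\times$, so that $f_k$ has coefficients in $\so_K$ and is not constant modulo $\varpi$. This changes neither $Y$ nor the Kummer classes, and the radii remain distinct modulo $|K^\times|$. Renumber them so that $\varepsilon_s$ is the smallest. Then $\varepsilon_s\leq1$, since $Y$ is not empty. After an affine change of coordinates over $\so_K$ we may assume that $f_s=z_d$.

Let $Y'\supset Y$ be the space defined by the first $s-1$ conditions, and let $T=Y'\cap\{|z_d|\leq\varepsilon_s\}$. Then $Y'=Y\cup T$ is an admissible covering. Its Mayer--Vietoris sequence shows that, for any sheaf,
\begin{equation}\label{glue}
\text{a class on $Y$ that vanishes on $Y\cap T$ extends to $Y'$,}
\end{equation}
since it can be glued to the zero class on $T$.

For $k<s$, put $g_k=f_k(z_1,\dots,z_{d-1},0)$. Where $|z_d|\leq\varepsilon_s$ we have
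\begin{equation}\label{close}
|f_k-g_k|\leq\varepsilon_s<\varepsilon_k,
\end{equation}
so the conditions $|f_k|\geq\varepsilon_k$ and $|g_k|\geq\varepsilon_k$ are equivalent there. Hence
\[ Y\cap T=\{z\in\B^{d-1}:\ |g_k(z)|\geq\varepsilon_k\text{ for }k<s\}\times\{|z_d|=\varepsilon_s\}\times\Sc^r. \]
The middle factor is a circle, whose coordinate is a constant multiple of $z_d$. So the induction hypothesis applies both to $Y'$ and to $Y\cap T$. Point (1) now follows from \eqref{glue}.

For (2), let $R\subset\h^*(Y,\Z/m)$ be the subring generated by the given classes. By \eqref{close}, $f_k/g_k$ is a principal unit on $Y\cap T$, hence an $m$-th power. Thus $\kappa(f_k)$ restricts to $\kappa(g_k)$ for $k<s$, while $\kappa(f_s)$ restricts to the class of the coordinate of the new circle. By induction, $R$ surjects onto $\h^*(Y\cap T,\Z/m)$. By \eqref{glue}, every class on $Y$ is then the sum of an element of $R$ and a class restricted from $Y'$. The latter lies in $R$, again by induction.
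\end{proof}

\subsection{The affine space, the torus and the Drinfeld space}
Let $X$ be $\Af^d$, $\Gm^d$ or $\Dr^d$. It is the locus in $\Af^d$ where no element of a set $\LC$ vanishes. In the three cases $\LC$ is the empty set, the set $\{z_1,\dots,z_d\}$, and the set of polynomials of degree at most one over $\so_K$ that are nonzero modulo $\varpi$.

For $n\geq0$, choose a finite set $\LC_n\subset\LC$ of representatives modulo $\varpi^{2n+1}$. Choose pairwise distinct radii $\varepsilon_{n,f}\in|C^\times|$, for $f\in\LC_n$, with $|\varpi|^{n+1}<\varepsilon_{n,f}<|\varpi|^n$. They are then distinct modulo $|K^\times|$. With $|z|=\max_k|z_k|$, set
\[ X_n=\{z:\ |z|\leq|\varpi|^{-n},\ \ |f(z)|\geq\varepsilon_{n,f}\text{ for all }f\in\LC_n\}. \]
On the ball $|z|\leq|\varpi|^{-n}$, an element of $\LC$ differs from its representative by at most $|\varpi|^{n+1}$. So every $f\in\LC$ satisfies $|f|>|\varpi|^{n+1}$ on $X_n$, and $X_n\Subset X_{n+1}\subset X$. Conversely, $X_n$ contains the part of this ball where $|f|\geq|\varpi|^n$ for all $f\in\LC$. Thus $(X_n)_n$ is a Stein covering of $X$. After rescaling $z$ by $\varpi^n$, Proposition~\ref{tubes} applies to $X_n$.

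The following groups are known, for $j\geq1$ and every prime $\ell$, including $\ell=p$.
\begin{itemize}
\item[(a)] We have $\h^j(\Af^d,\Z_\ell)=0$ and $\h^j(\Gm^d,\Z_\ell(j))=\wedge^j\Z_\ell^d$, with a basis of products of the $\kappa(z_k)$, by comparison with algebraic \'etale cohomology \cite{Ber95}. The $\Q_p$-vector space $\HK^j(\Gm^d)$ has dimension $\binom dj$ \cite[\S4.3.2]{CDN20}.
\item[(b)] We have $\h^j(\Dr^d,\Z_\ell(j))=\Sp_j(\Z_\ell)^*$, by \cite{SS} for $\ell\neq p$ and by \cite[Theorem~1.1]{CDN21} for $\ell=p$. Moreover $\HK^j(\Dr^d)=\Sp_j(\Q_p)^*$, and the map in $({\bf H}_3)$ is the natural inclusion $\Sp_j(\Z_p)^*\subset\Sp_j(\Q_p)^*$ (\cite[Theorem~1.3 and its proof]{CDN20} and \cite[Theorem~1.1]{CDN21}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{examples}]
By Proposition~\ref{tubes}(1) and \eqref{rational}, the covering $(X_n)_n$ satisfies $({\bf H}_1)$ with $a=1$.

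\emph{The pieces $\gr^0$ and $\gr^1$.} For $\Af^d$ and $\Dr^d$, condition $({\bf H}_3)$ is contained in (a) and (b). For the torus, $\rho$ sends the basis in (a) to the products of the forms $\dd z_k/z_k$, which are linearly independent modulo exact forms. By Lemma~\ref{boundary}, $\rho$ sends $\im\Exp$ to exact forms. So $\h^j(\Gm^d,\Z_p(j))\otimes\Q_p\to\HK^j(\Gm^d)$ is injective, and it is bijective by dimension. In all three cases Theorem~\ref{main}(3) now gives the stated $\gr^0$ and $\gr^1$, with $\gr^1=0$ for $\Af^d$.

\emph{The piece $\gr^2$.} Let $\ell\neq p$. The elements of $\LC$ are units on $X$, so they have Kummer classes in $\h^1(X,\Z_\ell(1))$. By Proposition~\ref{tubes}(2), the map $\h^j(X,\Z_\ell(1))\to\h^j(X_n,\mu_{\ell^k})$ is therefore surjective for all $j$, $k$ and $n$. Hence so is
\[ M_\ell^j:=\h^j(X,\Z_\ell(1))\otimes\Q_\ell/\Z_\ell\longrightarrow\h^j(X_n,\mu_{\ell^\infty}). \]
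It follows that the groups $\h^j(X_n,\mu_{\ell^\infty})$ are divisible, and that the transition maps in $n$ are surjective for the coefficients $\mu_{\ell^k}$ and $\mu'$. Theorem~\ref{main}(1) and Proposition~\ref{limit} give
\[ \gr^2\FC^{(i)}=\h^i(X,\Ob)=\varprojlim_n\h^i(X_n,\mu'), \]
and the map from $\bigoplus_{\ell\neq p}M^i_\ell$ to this group has dense image. This map is also injective. Indeed, for every $k$,
\[ \h^i(X,\Z_\ell(1))/\ell^k\subset\h^i(X,\mu_{\ell^k})=\varprojlim_n\h^i(X_n,\mu_{\ell^k})\subset\varprojlim_n\h^i(X_n,\mu_{\ell^\infty}), \]
where the equality comes from \eqref{milnor}, and the last inclusion from the divisibility of $\h^{i-1}(X_n,\mu_{\ell^\infty})$. So $\gr^2\FC^{(i)}=\wh\bigoplus_{\ell\neq p}M_\ell^i$.

By (a) and (b), this is zero for $\Af^d$ and is the stated group for $\Dr^d$. For the torus, $M^i_\ell=(\wedge^i\Q_\ell^d/\wedge^i\Z_\ell^d)(1-i)$, and restriction to $\Sc^d\subset X_0$ is injective on $\bigoplus_{\ell\neq p} M^i_\ell$ by Lemma~\ref{polydisc}. The sum is therefore discrete, and equal to its completion.
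\end{proof}

\begin{thebibliography}{CDN21}

\bibitem[BSSW]{BSSW} T.~Barthel, T.~M.~Schlank, N.~Stapleton, J.~Weinstein, \emph{On Hopkins' Picard group}, arXiv:2407.20958.

\bibitem[Ber94]{Ber94} V.~G.~Berkovich, \emph{Vanishing cycles for formal schemes}, Invent. Math. \textbf{115} (1994).

\bibitem[Ber95]{Ber95} V.~G.~Berkovich, \emph{On the comparison theorem for \'etale cohomology of non-Archimedean analytic spaces}, Israel J. Math. \textbf{92} (1995).

\bibitem[Bos]{Bos} G.~Bosco, \emph{Rational $p$-adic Hodge theory for rigid-analytic varieties}, arXiv:2306.06100.

\bibitem[Bri]{Bri} E.~Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire Bourbaki 1971/72, Exp.~401.

\bibitem[CDN20]{CDN20} P.~Colmez, G.~Dospinescu, W.~Nizio{\l}, \emph{Cohomology of $p$-adic Stein spaces}, Invent. Math. \textbf{219} (2020); arXiv:1801.06686.

\bibitem[CDN21]{CDN21} P.~Colmez, G.~Dospinescu, W.~Nizio{\l}, \emph{Integral $p$-adic \'etale cohomology of Drinfeld symmetric spaces}, Duke Math. J. \textbf{170} (2021); arXiv:1905.11495.

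\bibitem[CN]{CN} P.~Colmez, W.~Nizio{\l}, \emph{On the cohomology of $p$-adic analytic spaces, II: The $C_{\rm st}$-conjecture}, arXiv:2108.12785.

\bibitem[EGN]{EGN} V.~Ertl, S.~Gilles, W.~Nizio{\l}, \emph{On the $v$-Picard group of Stein spaces}, arXiv:2312.14649.

\bibitem[GJ]{GJ} S.~Gilles, D.~Junger, \emph{$\Gm$-cohomology of $p$-adic Stein spaces}, arXiv:2605.04696.

\bibitem[Heu]{Heu} B.~Heuer, \emph{Line bundles on rigid spaces in the $v$-topology}, Forum Math. Sigma \textbf{10} (2022); arXiv:2012.07918.

\bibitem[JP]{JP} J.~de Jong, M.~van der Put, \emph{\'Etale cohomology of rigid analytic spaces}, Doc. Math. \textbf{1} (1996).

\bibitem[Jun]{Jun} D.~Junger, \emph{Cohomologie analytique des arrangements d'hyperplans}, arXiv:2012.12729.

\bibitem[L\"ut]{Lut} W.~L\"utkebohmert, \emph{Steinsche R\"aume in der nichtarchimedischen Funktionentheorie}, Schr. Math. Inst. Univ. M\"unster (2) \textbf{6} (1973).

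\bibitem[OS]{OS} P.~Orlik, L.~Solomon, \emph{Combinatorics and topology of complements of hyperplanes}, Invent. Math. \textbf{56} (1980).

\bibitem[Pal]{Pal} R.~S.~Palais, \emph{Natural operations on differential forms}, Trans. Amer. Math. Soc. \textbf{92} (1959).

\bibitem[Put]{Put} M.~van der Put, \emph{Cohomology on affinoid spaces}, Compositio Math. \textbf{45} (1982).

\bibitem[SS]{SS} P.~Schneider, U.~Stuhler, \emph{The cohomology of $p$-adic symmetric spaces}, Invent. Math. \textbf{105} (1991).

\bibitem[Sch1]{Sch1} P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi \textbf{1} (2013).

\bibitem[Sch2]{Sch2} P.~Scholze, \emph{Perfectoid spaces: a survey}, Current Developments in Mathematics 2012, International Press, 2013.

\end{thebibliography}

\end{document}
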